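\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Coker}{\mathrm{Coker}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\Om}{\Omega_{2n+1}^{\langle n\rangle}}
\newcommand{\Th}{\Theta_{2n+1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\title[Mapping class groups and Clifford groups]{Mapping class groups of highly connected manifolds and the real Clifford group}
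\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the abelianisation of the mapping class group of every closed $(n-1)$-connected almost parallelisable $2n$-manifold with $n\geq 3$, with no condition on its genus or signature. For even $n$ we determine the whole mapping class group relative to a disc. It is assembled from the group of homotopy spheres and the pullback of the real Clifford group $2^{1+2g}_+.\OO^+_{2g}(\bF_2)$ to the orthogonal group of the intersection form. This solves Kreck's extension problems for even $n$ and, with Krannich's work for odd $n$, completes the determination of the mapping class groups of $g(S^n\times S^n)$ for $n\geq 3$.
\end{abstract}
\maketitle

\section{Introduction}

Let $W$ be a closed oriented $(n-1)$-connected smooth manifold of dimension $2n\geq 6$, and let $W^\circ$ be the complement of the interior of a disc $D^{2n}\subset W$. We study the group
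$$\Gamma(W)=\pi_0(\Diff(W,D^{2n}))=\pi_0(\Diff_\partial(W^\circ)).$$
For $W_g=g(S^n\times S^n)$ it is usually written $\Gamma^n_{g,1}$. Unless we say otherwise $W$ is \emph{almost parallelisable}, meaning that $W^\circ$ is parallelisable. This is automatic for $n\equiv 3,5,6,7 \bmod 8$. We assume that $L=H_n(W;\bZ)$ is non-zero, since otherwise $\Gamma(W)$ is the group $\Th$ of homotopy spheres. Two known constructions give information about $\Gamma(W)$.

\begin{construction}
The intersection form $\lambda$ and the normal bundles of embedded spheres make $L$ into Wall's quadratic form $Q_W$ \cite{Wall}. For even $n$ this is just an even unimodular lattice, and $\Aut(Q_W)=\OO(L)$. Let $A$ be the image of $\pi_n(SO(n))$ in $\pi_n(SO(n+1))$. Kreck \cite[Proposition 3]{Kreck} gives exact sequences
\begin{gather}
1\lra \cI(W)\lra \Gamma(W)\overset{\hat f}\lra \Aut(Q_W)\lra 1,\label{eq:K1}\\
1\lra \Th\lra \cI(W)\overset{\chi}\lra \Hom(L,A)\lra 1,\label{eq:K2}
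\end{gather}
with $\Th$ central in $\Gamma(W)$. To evaluate $\chi(\varphi)$ on $x\in L$, isotope $\varphi$ to fix an embedded sphere representing $x$, and take its effect on a trivialisation of the once-stabilised normal bundle. We write $\Gb(W)=\Gamma(W)/\Th$, and $f$ for the map to $H_1(\Aut(Q_W))$ induced by $\hat f$.
\end{construction}

\begin{construction}
The open book with page $W^\circ$ and monodromy $\varphi$ is an oriented $(2n+1)$-manifold whose stable normal bundle lifts uniquely to the $n$-connected cover $BO\langle n\rangle$. As in \cite{GRW}, its bordism class defines a homomorphism $t\colon\Gamma(W)\to\Om$.
\end{construction}

Galatius and Randal-Williams \cite[Theorem 1.3]{GRW} proved that $t\oplus f$ is the abelianisation of $\Gamma^n_{g,1}$ for $g\geq 5$. Krannich \cite{Krannich} computed the abelianisation for all $g$, and the group $\Gamma^n_{g,1}$ itself for odd $n$, leaving the extension problems for even $n$ open. Burklund, Hahn and Senger \cite{BHS,BS} completed the proof that $\Om\cong\Coker(J)_{2n+1}$ for $n\neq 8,11$. Our first theorem passes from $W_g$ to all the manifolds considered by Kreck. These include manifolds with definite intersection form, to which homological stability does not apply.

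\begin{theorem}\label{thm:Ab}
Let $n\geq 3$, and if $n$ is odd suppose that $L$ does not have rank $2$. The map from $\cI(W)$ to the coinvariants $\Hom(L,A)_{\Aut(Q_W)}$ induced by $\chi$ extends to a homomorphism $\kappa$ on $\Gamma(W)$, and
$$t\oplus f\oplus\kappa\colon\Gamma(W)\lra \Om\oplus H_1(\Aut(Q_W))\oplus \Hom(L,A)_{\Aut(Q_W)}$$
is the abelianisation.
\end{theorem}

In the excluded case either $W^\circ\cong W_1^\circ$, which is treated in \cite[Corollary D]{Krannich}, or $W$ is a Kervaire manifold, which we treat in Proposition \ref{prop:Kervaire}.

\subsection{The mapping class group for even $n$}

For even $n$, Theorem \ref{thm:Ab} follows from a complete description of $\Gamma(W)$, which is our main result.

\begin{construction}\label{con:Clifford}
Let $L$ be an even unimodular lattice of rank $2g$. Then $V=L/2L$, with the form $q(x)=\lambda(x,x)/2 \bmod 2$, is a sum of hyperbolic planes. Let $P\subset \OO(2^g)$ be generated by the matrices
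$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
acting on the factors of $(\bR^2)^{\otimes g}$. This is the extraspecial group $2^{1+2g}_+$, and we identify $P/{\pm1}$ with $V$ so that $p^2=(-1)^{q(\bar p)}$. Its normaliser $C$ in $\OO(2^g)$ is the \emph{real Clifford group} (see \cite{NRS}). The given representation is absolutely irreducible, and is the only faithful irreducible representation of $P$, so
$$C/{\pm 1}=\Aut(P)\qquad\text{and}\qquad C/P=\OO(V,q).$$
Let $C^r(L)$ be the group of tuples $(h,c_1,\dots,c_r)\in \OO(L)\times C\times\dots\times C$ whose entries all have the same image in $\OO(V,q)$, and write $C(L)=C^1(L)$. Let $z_i\in C^r(L)$ be the central element with $c_i=-1$ and all other entries trivial.
\end{construction}

Let $n\geq 4$ be even. Then $A$ is the whole of $\pi_n(SO(n+1))$, and $A\cong(\bZ/2)^r$, where $r=0$ if $n=6$, $r=2$ if $8$ divides $n$, and $r=1$ otherwise (see \cite[Table 2]{GRW}). The clutching function $\tau\in A$ of $TS^{n+1}$ is non-zero unless $n=6$. Up to order there is therefore a unique basis $a_1,\dots,a_r$ of $A$ with sum $\tau$. Let $\Sigma_i\in\Th$ be the boundary of the plumbing of two copies of the disc bundle over $S^{n+1}$ with clutching function $a_i$. For $r=1$ this is the Kervaire sphere $\Sigma_K$.

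\begin{theorem}\label{thm:Main}
For every even $n\geq 4$ there is an isomorphism
$$\Gamma(W)\cong\big(\Th\times C^r(L)\big)\big/\big\langle(\Sigma_1,z_1),\dots,(\Sigma_r,z_r)\big\rangle.$$
It is the identity on $\Th$, commutes with the maps to $\OO(L)$, and identifies $\Ker(t)$ with the image of $C^r(L)$. Moreover $\chi(1,p_1,\dots,p_r)=\sum_i\lambda(\bar p_i,-)a_i$ for $p_i\in P$.
\end{theorem}

Table \ref{table} spells this out, using known facts about $\Th$. In Section \ref{sec:Kreck} we study when Kreck's sequences split. In particular, for even $n\neq 6$ the map $\Gamma^n_{g,1}/\Th\to\OO_{g,g}(\bZ)$ has a section if and only if $g\leq 2$. By contrast, its analogue for odd $n\neq 3,7$ always has one \cite[Theorem A]{Krannich}.

\begin{table}[h]
\centering
\caption{The groups $\Gamma(W)$ for even $n\geq4$.}\label{table}
\begin{tabular}{l|l}
$n$ & $\Gamma(W)$\\ \hline
$6$ & $\bZ/3\times\OO(L)$\\
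$14,\ 30,\ 62$ & $\Th\times (C(L)/\langle z_1\rangle)$\\
$2^k-2\geq126$ & $(\Th\times C(L))/\langle(\Sigma_K,z_1)\rangle$\\
$8$ & $(\bZ/2)^2\times C^2(L)$\\
$16,\ 24,\ 32,\dots$ & $\Coker(J)_{2n+1}\times(V\rtimes C(L))$\\
all others & $\Coker(J)_{2n+1}\times C(L)$
\end{tabular}
\end{table}

For $W=W_g$, the case $n=6$ of Theorem \ref{thm:Main} is in \cite[Section 7]{GRW}, and the case $g=1$ was studied by Sato \cite{Sato}. A related appearance of the Kervaire sphere is in the orders of Dehn twists, determined by Keating and Randal-Williams \cite{KRW}. The group $C(L)/\langle z_1\rangle$ is familiar from the theory of lattice vertex algebras \cite{FLM}.

The proof has two steps. First we make the framed $n$-spheres in $W\times\bR$ into a group of Heisenberg type, using a stacking product like that of skein theory. The action on this group determines $\Gb(W)$. Then we show that the remaining central extension is determined by the single case $W=S^n\times S^n$, where it can be found by hand.

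\subsection{Closed manifolds}

By \cite{Kreck}, $\pi_0(\Diff^+(W))$ is the quotient of $\Gamma(W)$ by the twist $\Sigma_W\in\Th$ in a collar of $\partial W^\circ$, and $\Sigma_{W_g}=0$. Theorem \ref{thm:Main} therefore describes $\pi_0(\Diff^+(W_g))$ too. In general the mapping torus of $\Sigma_W$ is $W\times S^1$, with the framing of $D^{2n}\times S^1$ changed by the generator of $\pi_1(SO(2n))$, so $t(\Sigma_W)=\eta\cdot[W]$.

\begin{corollary}
Theorem \ref{thm:Ab} holds for $\pi_0(\Diff^+(W))$ if $\Om$ is replaced by its quotient by $\eta\cdot[W]$.\qed
\end{corollary}

\subsection{Other highly connected manifolds}

If $W$ is not almost parallelisable we do not determine $\Gamma(W)$, and we find its abelianisation only under the genus hypothesis of \cite{GRW}, by adapting the argument given there. Let $B\to BO$ be the $n$th Moore--Postnikov stage of the stable normal bundle of $W$. Thus $B$ is $(n-1)$-connected, $\pi_n(B)$ is the image of $\pi_n(W)\to\pi_n(BO)$, and the higher homotopy groups are those of $BO$.

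\begin{theorem}\label{thm:Stable}
Let $n\geq3$, and let $W$ be any closed $(n-1)$-connected $2n$-manifold containing a copy of $W_5^\circ$. Then
$H_1(\Gamma(W))\cong\Omega^B_{2n+1}\oplus H_1(\Aut(Q_{W_5}))$.
\end{theorem}

We prove nothing about $n=2$, where gauge theory detects further abelian quotients \cite{KL}.

\section{Homotopy spheres and the mapping torus construction}\label{sec:Spheres}

Boundary connected sum gives a homomorphism
\begin{equation}\label{eq:sum}
\Gamma(W)\times\Gamma(W')\lra\Gamma(W\# W')
\end{equation}
which is compatible with \eqref{eq:K1} and \eqref{eq:K2} and restricts to addition on $\Th\times\Th$. It takes open books to their connected sum, so $t$ is additive under it. The manifold $W^\circ\times[0,1]$ is a parallelisable $(2n+1)$-dimensional handlebody with handles of index $n$, so it is a boundary connected sum of copies of $S^n\times D^{n+1}$. In particular it embeds in $S^{2n+1}$, and
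\begin{equation}\label{eq:double}
W\#(-W)\cong W_{\mathrm{rank}(L)}.
\end{equation}
The open book of the identity bounds $W^\circ\times D^2$, so $t$ is the restriction along \eqref{eq:sum} and \eqref{eq:double} of the homomorphism defined in \cite{GRW}.

On $\Th$ the map $t$ sends a homotopy sphere to its bordism class, and it is surjective \cite[Lemma 4.1]{GRW}. Writing $K=\Ker(\Th\to\Om)$, we obtain a central extension
\begin{equation}\label{eq:E}
1\lra K\lra \Ker(t)\lra\Gb(W)\lra1,
\end{equation}
whose pushout along $K\subset\Th$ is $\Gamma(W)$.

From here until Section \ref{sec:Odd}, $n\geq4$ is even. For $a,b\in A$ let $\Sigma(a,b)$ be the boundary of the plumbing of the corresponding disc bundles over $S^{n+1}$. Define diffeomorphisms of $W_1=S^n\times S^n$ by
\begin{align*}
X_a(x,y)&=(x,a(x)y), & s(x,y)&=(y,x),\\
Z_b(x,y)&=(b(y)x,y), & m(x,y)&=(-x,-y).
\end{align*}
They preserve the orientation, so give elements of $\pi_0(\Diff^+(W_1))=\Gamma(W_1)$. The maps $a\mapsto X_a$ and $b\mapsto Z_b$ are homomorphisms. We use the classical description of Milnor's plumbing pairing as a commutator \cite{Milnor,Lawson}:
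\begin{equation}\label{eq:Milnor}
[X_a,Z_b]=\Sigma(a,b)\in\Th.
\end{equation}
The pairing is bilinear and $2A=0$, so sign conventions play no role.

\begin{lemma}\label{lem:K}
We have $\Sigma(a_i,a_j)=0$ for $i\neq j$, and $\sum_i\Sigma_i=\Sigma_K$. The group $K$ is generated by the $\Sigma_i$, and so is an $\bF_2$-vector space.
\end{lemma}

\begin{proof}
By surgery below the middle dimension, $K$ consists of the homotopy spheres which bound $n$-connected $(2n+2)$-manifolds. Wall \cite{Wall} classifies such manifolds by their unimodular skew intersection form together with the normal bundle function $\alpha\colon H_{n+1}\to A$, which satisfies
$\alpha(x+y)=\alpha(x)+\alpha(y)+(x\cdot y)\tau$.
A symplectic basis decomposes the manifold as a boundary connected sum of plumbings, so the $\Sigma(a,b)$ generate $K$. Changing a symplectic basis $x,y$ to $x,x+y$ shows that $\Sigma(a,b)=\Sigma(a,a+b+\tau)$. For $i\neq j$ this gives $\Sigma(a_i,a_j)=\Sigma(a_i,0)=0$. The rest follows from bilinearity and $\Sigma_K=\Sigma(\tau,\tau)$.
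\end{proof}

\begin{lemma}\label{lem:t}
The elements $X_a$, $Z_a$, $s$ and $m$ lie in $\Ker(t)$.
\end{lemma}

\begin{proof}
Let $T_\varphi$ be the mapping torus of $\varphi\colon W_1\to W_1$. It is obtained from the open book by surgery on a $(2n-1)$-sphere, so represents $t(\varphi)$ when given a suitable $BO\langle n\rangle$-structure. Two such structures differ by a map $T_\varphi\to\tau_{\leq n-1}O$. This factors up to homotopy through the projection $T_\varphi\to S^1$, because the projection is $n$-connected. Hence $t(\varphi)=0$ whenever $T_\varphi$ bounds a manifold which admits some $BO\langle n\rangle$-structure and over which the projection extends.

Both $X_a$ and $m$ extend over $S^n\times D^{n+1}$. The mapping torus of the extension is such a manifold, since its stable tangent bundle is trivial on the $n$-skeleton $S^1\vee S^n$. Also $Z_a=sX_as$.

It remains to treat $s$. Let $U\to S^1$ and $\xi\to S^1$ be the vector bundles obtained as mapping tori of the swaps of $\bR^{n+1}\times\bR^{n+1}$ and of $\bR\times\bR$. The formula
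$$(x,y,u)\longmapsto(|x|^2-u,\ |y|^2-u)$$
defines a section of the pullback of $\xi$ to $U\times[-1,1]$, with compact zero set. It has no zeros at $u=-1$, and at $u=1$ it is transverse to zero with zero set $T_s$. After a perturbation with compact support in the interior, its zero set is a nullbordism of $T_s$ over $S^1$ whose stable tangent bundle is pulled back from $U-\xi$. This virtual bundle on $S^1$ has $w_1=(n+1)+1=0$, so is stably trivial.
\end{proof}

\section{The group of framed spheres}

A \emph{framed sphere} is an embedding of $S^n$ into an oriented $(2n+1)$-manifold, with an oriented trivialisation of its normal bundle. Let $\widehat L$ be the set of isotopy classes of framed spheres in $W\times\bR$. By general position we may equally use $W^\circ\times\bR$. The group $A=\pi_n(SO(n+1))$ acts on $\widehat L$ by changing framings. Each class in $L$ is represented by an embedding $S^n\to W\times\bR$, unique up to isotopy \cite{Haefliger}. Its normal bundle is stably trivial of rank $n+1$, and hence trivial. Thus $\widehat L/A=L$.

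To multiply $F$ and $F'$, slide $F$ into $W\times(0,\infty)$ and $F'$ into $W\times(-\infty,0)$, and join them by a tube compatible with the orientations. The two framings extend over the trace of this embedded $0$-surgery, and so frame the connected sum.

\begin{proposition}\label{prop:Heis}
This product is well defined and makes $\widehat L$ a group. An embedding $j\colon W^\circ\times\bR\to S^{2n+1}$ determines an $A$-equivariant bijection $\widehat L\cong L\times A$ under which
\begin{equation}\label{eq:Heis}
(x,a)\cdot(y,b)=(x+y,\ a+b+\beta(x,y)\tau),
\end{equation}
where $\beta$ is a bilinear form with $\beta(x,x)=\pm\lambda(x,x)/2$.
\end{proposition}

\begin{proof}
As $n+1$ is odd, generic immersions $S^{n+1}\to S^{2n+2}$ are classified up to regular homotopy by the parity of their number $d$ of double points \cite{Smale}. The two classes are those of the standard embedding and of Whitney's immersion, whose normal bundle is $TS^{n+1}$. So the normal bundle of such an immersion has clutching function $d\tau$.

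Let $F$ be a framed sphere in $S^{2n+1}$. It is unknotted, so bounds a generically immersed disc $D^{n+1}\to D^{2n+2}$. Let $d$ be the number of double points of such a disc, let $o\in A$ be the obstruction to extending the framing over it, and put
$$w(F)=o+d\tau.$$
Two choices of disc glue to an immersed sphere with normal bundle $o-o'$ and $d+d'$ double points, so $w(F)$ is independent of the choice. It is therefore an isotopy invariant, and changing the framing by $a$ adds $a$ to it.

Let $F$ and $F'$ be disjoint, and choose their discs to be transverse. Modulo $2$, the number of points in which the discs meet is the linking number $\mathrm{lk}(F,F')$. Adding the trace of the $0$-surgery in an external collar gives a disc bounding the connected sum, with obstruction $o+o'$. So for every choice of tube
$$w(F\#F')=w(F)+w(F')+\mathrm{lk}(F,F')\tau.$$

The map $F\mapsto([F],w(jF))$ is equivariant and bijective on orbits, and $A$ acts freely on its target, so it is a bijection. The last formula gives \eqref{eq:Heis}, with $\beta(x,y)=\mathrm{lk}(j(x\times\{1\}),j(y\times\{-1\}))$. This is the Seifert form of $j$, which satisfies $\beta(x,y)+\beta(y,x)=\pm\lambda(x,y)$ as $n$ is even. Finally, \eqref{eq:Heis} shows that the product is independent of choices and is a group law.
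\end{proof}

The product was defined without reference to $j$. Hence $\Gamma(W)$ acts on $\widehat L$ by automorphisms fixing the central subgroup $A$. The elements $F^2\cdot (q([F])\tau)$ form the central subgroup $2L\times0$, which is therefore invariant. Let $P_i$ be the quotient of $\widehat L$ by this subgroup and by the $a_k$ with $k\neq i$. It is a central extension of $V$ by a group of order $2$, generated by the common image of $a_i$ and $\tau$, and its squaring map is $q$. Such extensions are classified by their squaring maps, so we may choose an isomorphism $P_i\cong P$ over $V$. We obtain homomorphisms
$$\rho_i\colon\Gamma(W)\lra\Aut(P_i)\cong C/{\pm1}.$$

\begin{proposition}\label{prop:Quotient}
The map $(\hat f,\rho_1,\dots,\rho_r)$ induces an isomorphism
$$\Gb(W)\lra C^r(L)/\langle z_1,\dots,z_r\rangle.$$
\end{proposition}

\begin{proof}
By the definition of $\chi$, an element $\varphi\in\cI(W)$ acts on $\widehat L$ by changing the framing of $F$ by $\chi(\varphi)([F])$. In particular $\Th$ acts trivially. Write $\chi(\varphi)=\sum_i\lambda(v_i,-)a_i$ with $v_i\in V$. As the commutator pairing of $P$ is $\lambda \bmod 2$, the automorphism $\rho_i(\varphi)$ is conjugation by a lift of $v_i$. By \eqref{eq:K1} and \eqref{eq:K2} we therefore have a map of extensions of $\OO(L)$ which is an isomorphism $\Hom(L,A)\to V^r$ on kernels.
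\end{proof}

\section{Low-degree cohomology of $\OO_{g,g}(\bZ)$}

In this section $L$ is the sum of $g$ hyperbolic planes with bases $e_i,f_i$, and $G=\OO_{g,g}(\bZ)$. Let $s_i\in G$ exchange $e_i$ and $f_i$, and let $m_i$ negate them. These elements generate $\Delta=\OO_{1,1}(\bZ)^g\cong(\bZ/2)^{2g}$.

\begin{lemma}\label{lem:H2}
For large $g$, the restriction $H^2(G;\bF_2)\to H^2(\Delta;\bF_2)$ is injective.
\end{lemma}

\begin{proof}
By homological stability \cite{Charney} and group completion, $H^2(G;\bF_2)$ is the second cohomology of a component of the classical quadratic Grothendieck--Witt space of $\bZ$. This space has $\pi_1\cong\pi_2\cong(\bZ/2)^2$ by \cite[Section 3.2]{Nine}. The Serre spectral sequence of its universal cover gives $\dim H^2(G;\bF_2)\leq 3+2=5$.

In the basis $e_i\pm f_i$, the group $\Delta$ is the group of diagonal matrices in the maximal compact subgroup $\OO(g)\times\OO(g)$ of $\OO_{g,g}(\bR)$. Hence $H^2(B\OO(g)\times B\OO(g);\bF_2)$, which has dimension $5$, injects into $H^2(\Delta;\bF_2)$. This injection factors through $H^2(G;\bF_2)$, so the restriction has rank at least $5$.
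\end{proof}

\begin{lemma}\label{lem:H1}
For $g\geq4$ we have $H^1(G;V)=0$.
\end{lemma}

\begin{proof}
Let $\pi_i$ exchange the planes $i$ and $i+1$. For basis vectors $x,y$ of different planes put $T_{x,y}(v)=v+\lambda(v,x)y-\lambda(v,y)x$, and let $T=T_{e_1,e_2}$. Recall that the $s_i$, the $\pi_i$, $m_1$ and $T$ generate $G$. Indeed, they generate all the $m_i$ and $T_{x,y}$. If a sum of two planes is identified with the integer $2\times2$ matrices with the determinant form, the $T_{x,y}$ become row and column operations. So every vector can be moved into the first plane, and every primitive isotropic vector to $e_1$. An isometry fixing $e_1$ can be made to fix $f_1$ using the $T_{e_1,y}$, and one concludes by induction.

Let $u\colon G\to V$ be a cocycle. If $h$ and $k$ commute then
\begin{equation}\label{eq:commute}
(k-1)u(h)=(h-1)u(k).
\end{equation}
Suppose that $h$ is supported on a set $I$ of at most two planes, and $k$ on the remaining planes. The two sides of \eqref{eq:commute} then lie in complementary summands, so vanish. The isometries of a sum of two or more planes fix no non-zero vector modulo $2$, so $u(h)$ is supported on $I$.

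We now modify $u$ by coboundaries. Put $d_i=e_i+f_i$. As $s_i$ is an involution it fixes $u(s_i)$, so $u(s_i)\in\langle d_i\rangle$. Subtracting the coboundary of a sum of $e_i$'s, we arrange that all $u(s_i)=0$. If $h$ normalises $\langle s_1,\dots,s_g\rangle$, then $u(h)$ is now fixed by this group, so lies in the span of the $d_i$. It follows that $u(m_1)\in\langle d_1\rangle$ and, as $\pi_i$ is an involution, that $u(\pi_i)\in\langle d_i+d_{i+1}\rangle$. Subtracting the coboundary of a sum of $d_i$'s, we arrange that all $u(\pi_i)=0$ too.

Apply \eqref{eq:commute} to $h=T$ and $k=T_{e_i,e_3}$ for $i=1,2$. It says that $\lambda(u(T),e_i)e_3$ lies in $\langle e_1,e_2\rangle$, so $u(T)\in\langle e_1,e_2\rangle$. Hence $u(T^{-1})=u(T)$, and the relation $\pi_1T\pi_1=T^{-1}$ gives $u(T)\in\langle e_1+e_2\rangle$. The coboundary of $\sum_i d_i$ vanishes on the $s_i$ and $\pi_i$ and takes the value $e_1+e_2$ on $T$, so we may assume $u(T)=0$. Finally $m_1Tm_1=T^{-1}$ gives $(T-1)u(m_1)=0$, whereas $(T-1)d_1=e_2$. So $u(m_1)=0$, and $u=0$.
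\end{proof}

\begin{corollary}\label{cor:Detect}
For large $g$, the map $H^2(\Gb(W_g);\bF_2)\to H^2(\Gb(W_1)^g;\bF_2)$ is injective.
\end{corollary}

\begin{proof}
Consider the spectral sequence of the extension $V^r\to\Gb(W_g)\to G$. A class in the kernel vanishes on $V^r\subset\Gb(W_1)^g$, and $E_2^{1,1}=H^1(G;V)^r=0$ by Lemma \ref{lem:H1}. So the class is pulled back from some $c\in H^2(G;\bF_2)$. The commuting involutions $s$ and $m$ of each summand lift $\Delta$ to $\Gb(W_1)^g$, so $c$ vanishes on $\Delta$. By Lemma \ref{lem:H2}, $c=0$.
\end{proof}

\section{The central extension}

Let $\varepsilon_W\in H^2(\Gb(W);K)$ classify \eqref{eq:E}. Let $\omega_i\in H^2(\Gb(W);\bF_2)$ be the pullback along $\rho_i$ of the class of $C\to C/{\pm1}$. This does not depend on the chosen isomorphism $P_i\cong P$. We shall prove the vanishing of
$$\delta_W=\varepsilon_W-\sum_i\omega_i\cdot\Sigma_i\in H^2(\Gb(W);K).$$

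\begin{lemma}\label{lem:Additive}
The class $\delta_{W\#W'}$ pulls back to $\mathrm{pr}_1^*\delta_W+\mathrm{pr}_2^*\delta_{W'}$ on $\Gb(W)\times\Gb(W')$.
\end{lemma}

\begin{proof}
As $t$ is additive, \eqref{eq:sum} gives a map from the product of the extensions \eqref{eq:E} for $W$ and $W'$ to that for $W\#W'$, which is addition on $K\times K$. This proves the corresponding formula for $\varepsilon$.

The inclusions of $W^\circ$ and $W'^\circ$ induce equivariant homomorphisms of groups of framed spheres. They exhibit $P_i(W\#W')$ as the central product of $P_i(W)$ and $P_i(W')$, with $(\varphi,\varphi')$ acting factorwise. The faithful irreducible representation of the central product is the tensor product of those of its factors. If $c$ and $c'$ lift $\rho_i(\varphi)$ and $\rho_i(\varphi')$, then $c\otimes c'$ lifts the action of $(\varphi,\varphi')$. This proves the formula for $\omega_i$.
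\end{proof}

\begin{lemma}\label{lem:GenusOne}
We have $\delta_{W_1}=0$.
\end{lemma}

\begin{proof}
Write $X_i=X_{a_i}$ and $Z_i=Z_{a_i}$, and let $e_1=[S^n\times *]$ and $f_1=[*\times S^n]$. Choosing $a_i$ to take values in $SO(n)$ and to be trivial near the base point, we see that $\chi(X_i)=\lambda(f_1,-)a_i$ and $\chi(Z_i)=\lambda(e_1,-)a_i$. By Lemma \ref{lem:t} the elements $X_i,Z_i,s,m$ lie in $\Ker(t)$. They satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
X_i^2=Z_i^2=s^2=m^2=1,\qquad sX_is=Z_i,\\
[X_i,X_j]=[Z_i,Z_j]=[m,s]=[m,X_i]=1,\\
[X_i,Z_j]=1\ \text{ for } i\neq j,\qquad [X_i,Z_i]=\Sigma_i.
\end{gathered}
\end{equation}
The last line is \eqref{eq:Milnor} and Lemma \ref{lem:K}. Conjugating $X_a$ by $m$ precomposes $a$ with the antipodal map, giving $X_{-a}=X_a$. The other relations are immediate. Setting $\Sigma_i=1$ turns \eqref{eq:relations} into a presentation of $\Gb(W_1)$: these elements generate $\Gb(W_1)$, which has order $4^{r+1}$, and the presented group has at most this order.

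It now suffices to lift these generators from $\Gb(W_1)$ to $C^r(L)$ so that \eqref{eq:relations} holds with $z_i$ in place of $\Sigma_i$. Choose a lift $\hat e\in P_i$ of $e_1$. Then $\hat e$ and $\hat e'=\rho_i(s)(\hat e)$ are anticommuting involutions, and we identify $P_i$ with $P\subset\OO(2)$ by sending them to the two matrices in Construction \ref{con:Clifford}. Now $\rho_i(Z_i)$, $\rho_i(X_i)$ and $\rho_i(s)$ are conjugation by
$$\hat e,\qquad \hat e',\qquad \tfrac1{\sqrt2}(\hat e+\hat e')$$
respectively, while $\rho_i(Z_j)$ and $\rho_i(X_j)$ are trivial for $j\neq i$.

We claim that $\rho_i(m)$ is trivial too. In Proposition \ref{prop:Heis}, take $j$ to be the standard tubular neighbourhood of $S^n\times S^n\subset S^{2n+1}$. Then $m\times\mathrm{id}_\bR$ is the restriction of $-1\in SO(2n+2)$, which preserves $w$. So $m$ acts on $\widehat L$ by $(x,a)\mapsto(-x,a)$, and this is the identity on $P_i$.

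As $i$th coordinates of the lifts we take the three displayed matrices for $Z_i$, $X_i$ and $s$, and the identity for all other generators. The three matrices are involutions, the first two anticommute, and the third conjugates them to each other. So the required relations hold.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Main}}

By Lemmas \ref{lem:Additive} and \ref{lem:GenusOne}, $\delta_{W_g}$ vanishes on $\Gb(W_1)^g$. As $K$ is an $\bF_2$-vector space, Corollary \ref{cor:Detect} gives $\delta_{W_g}=0$ for large $g$. By \eqref{eq:double} any $W$ is a connected summand of such a $W_g$, so $\delta_W=0$ by Lemma \ref{lem:Additive}.

By Proposition \ref{prop:Quotient}, $C^r(L)$ is the central extension of $\Gb(W)$ classified by $(\omega_1,\dots,\omega_r)$. So $\delta_W=0$ says that \eqref{eq:E} is its pushout along the map $z_i\mapsto\Sigma_i$, which is onto $K$ by Lemma \ref{lem:K}. Pushing out further along $K\subset\Th$ gives the theorem. The formula for $\chi$ was obtained in the proof of Proposition \ref{prop:Quotient}.\qed

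\subsection{The table}\label{sec:Table}

For even $n\geq4$, the generator $\Sigma_K$ of $bP_{2n+2}$ vanishes precisely when $n=6,14,30,62$ \cite{Browder,HHR,LWX}. If $n+2$ is not a power of $2$, then $\Th\cong\langle\Sigma_K\rangle\oplus\Coker(J)_{2n+1}$ \cite{Brumfiel}. Together with $\Theta_{13}=\bZ/3$, this gives the rows with $r\leq1$.

Let $r=2$. By \cite{BS}, $K=\langle\Sigma_K\rangle$ for $n>8$, and $K$ has order $4$ for $n=8$. For $n>8$, Lemma \ref{lem:K} lets us number the basis so that $\Sigma_1=\Sigma_K$ and $\Sigma_2=0$. The projection $C^2(L)/\langle z_2\rangle\to C(L)$ has kernel $V$ and is split by the diagonal. For $n=8$, the spheres $\Sigma_1$ and $\Sigma_2$ are independent in $\Theta_{17}\cong(\bZ/2)^4$. This gives the other two rows.

\section{Abelianisations}

\subsection{Even $n$}

The argument applies to every subgroup containing $\cI(W)$. Let $G$ be a subgroup of $\OO(L)$ and put $\Gamma_G=\hat f^{-1}(G)$. For $v\in V^G$ choose a lift $\hat v\in\widehat L/(2L\times0)$, and for $\varphi\in\Gamma_G$ define $\kappa(\varphi)(v)\in A$ by
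$$\varphi(\hat v)=\hat v\cdot\kappa(\varphi)(v).$$
As $A$ is central and fixed by $\Gamma_G$, this is independent of the lift and additive in both $v$ and $\varphi$. We obtain a homomorphism
$$\kappa\colon\Gamma_G\lra\Hom(V^G,A)=\Hom(L,A)_G,$$
where the equality is the duality between invariants and coinvariants over $\bF_2$. On $\cI(W)$ it is induced by $\chi$.

\begin{theorem}
For even $n\geq4$ and every subgroup $G\leq\OO(L)$, the map
$$t\oplus f\oplus\kappa\colon H_1(\Gamma_G)\lra\Om\oplus H_1(G)\oplus\Hom(L,A)_G$$
is an isomorphism.
\end{theorem}

\begin{proof}
The map $f$ is onto, $\kappa$ is onto when restricted to $\cI(W)\subset\Ker(f)$, and $t$ is onto when restricted to $\Th\subset\Ker(f\oplus\kappa)$. This proves surjectivity. A class in the kernel of $f$ is represented by an element of $\cI(W)$. If $\kappa$ also vanishes on it, then after multiplying by an element of $[\Gamma_G,\cI(W)]$ the representative lies in $\Th$. If $t$ vanishes too, it lies in $K$. But $-1$ is a commutator in $P$, so by Theorem \ref{thm:Main} each generator $\Sigma_i$ of $K$ is a commutator in $\cI(W)$.
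\end{proof}

Taking $G=\OO(L)$ proves Theorem \ref{thm:Ab} for even $n$. For $W=W_g$, the cases $G=1$ and $G=\OO(L)$ recover \cite[Theorem G]{Krannich}.

\subsection{Odd $n$}\label{sec:Odd}

Let $n$ be odd and let $L$ have rank $2g$. If $Q_W$ is hyperbolic then $W^\circ\cong W_g^\circ$ by \cite{Wall}, and Theorem \ref{thm:Ab} is \cite[Corollary E]{Krannich}. Otherwise $n\neq3,7$ and $Q_W$ has Arf invariant one. Then $\partial W^\circ$ is a Kervaire sphere which is standard, so $n\in\{15,31,63\}$ and $A=\bZ$. We assume this for the rest of the subsection.

Let $\Sigma_P\in\Th$ be the Milnor sphere, and let $\Sigma_Q$ be the boundary of the plumbing of two copies of the bundle given by a generator of $A$. We use the following facts from \cite[Theorem B, Corollaries D and E]{Krannich}.
\begin{enumerate}[(a)]
\item $K=\langle\Sigma_P,\Sigma_Q\rangle$.
\item The commutator subgroup of $\cI(W_1)$ is $\langle\Sigma_Q\rangle$.
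\item The extension $\Gamma(W_g)\to\Gb(W_g)$ has class $\frac{\mathrm{sgn}}8\cdot\Sigma_P+\frac{\chi^2}2\cdot\Sigma_Q$, for integral classes $\frac{\mathrm{sgn}}8$ and $\frac{\chi^2}2$. The value of the first on a homology class depends only on its image in $H_2(\Aut(Q_{W_g}))$.
\end{enumerate}

The lattice $L$ is spanned by primitive vectors on which the quadratic function is $1$: take a basis $u,u'$ of a plane of Arf invariant one, and the vectors $u+x$ for $x$ in a hyperbolic basis of its complement. The transvection along such a vector lies in $\Aut(Q_W)$, and kills that vector in the coinvariants. So $\Hom(L,A)_{\Aut(Q_W)}=0$, and there is an exact sequence
\begin{equation}\label{eq:OddSeq}
H_2(\Gb(W))\lra\Th\lra H_1(\Gamma(W))\overset{f}\lra H_1(\Aut(Q_W))\lra0.
\end{equation}

For $k=3,5$ let $M_k$ be the Milnor fibre of $x_0^k+x_1^2+\dots+x_n^2$. It is the linear plumbing of $k-1$ cotangent disc bundles of $S^n$, and has Arf invariant one \cite{Brieskorn}. Its boundary is standard for our values of $n$, so Kreck's sequences apply to it. The Dehn twists $D_1,\dots,D_{k-1}$ satisfy the braid relations \cite{KS}, so are conjugate, and the monodromy is $h_k=D_1\cdots D_{k-1}$.

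\begin{lemma}\label{lem:Brieskorn}
For a suitable orientation of $\Sigma_P$ we have $h_3^6=\Sigma_P$ and $h_5^{10}=3\Sigma_P$.
\end{lemma}

\begin{proof}
On homology $h_k$ has the simple eigenvalues $-\zeta$, where $\zeta^k=1$ and $\zeta\neq1$. So $h_k^{2k}$ acts trivially and $h_k-1$ is invertible over $\bZ$. As $\chi(h_k^{2k})$ is $h_k$-invariant it vanishes, so $h_k^{2k}\in\Th$. The open book of $h_k$ is $S^{2n+1}$, so the open book of $h_k^{2k+1}$ is the homotopy sphere $h_k^{2k}$. It is also the $(2k+1)$-fold cyclic cover of $S^{2n+1}$ branched along $\partial M_k$, which is the Brieskorn sphere with exponents $(2k+1,k,2,\dots,2)$. By \cite{Brieskorn} this bounds a parallelisable manifold of signature $8$ for $k=3$ and $24$ for $k=5$, up to a sign depending only on $n$.
\end{proof}

Suppose $g\geq2$. By Wall's classification $W^\circ$ contains both $W_1^\circ$ and $M_5\supset M_3$. By (b), $\Sigma_Q$ vanishes in $H_1(\Gamma(W))$. If $d\in H_1(\Gamma(W))$ is the common class of the $D_i$, then Lemma \ref{lem:Brieskorn} gives $12d=\Sigma_P$ and $40d=3\Sigma_P$. Hence $4d=0$, and $\Sigma_P$ vanishes too. By (a), $t$ maps the image of $\Th$ in \eqref{eq:OddSeq} isomorphically to $\Om$. This completes the proof of Theorem \ref{thm:Ab}.\qed

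\begin{proposition}\label{prop:Kervaire}
If $Q_W$ has rank $2$ and Arf invariant one, then
$$H_1(\Gamma(W))\cong\big(\Th/\langle\Sigma_Q\rangle\oplus\bZ\{d\}\big)\big/\langle 12d-\Sigma_P\rangle.$$
\end{proposition}

\begin{proof}
Here $W^\circ\cong M_3$ and $\Aut(Q_W)=\mathrm{SL}_2(\bZ)$, whose abelianisation $\bZ/12$ is generated by the image of $d$. By Lemma \ref{lem:Brieskorn} it suffices to show that the first map in \eqref{eq:OddSeq} has image $\langle\Sigma_Q\rangle$. This map is evaluation of the extension class, which is pulled back from $W\#(-W)=W_2$. As $H_2(\mathrm{SL}_2(\bZ))=0$, the image lies in $\langle\Sigma_Q\rangle$ by (c).

Conversely, the commutator pairing on $\cI(W_1)/\Th\cong H_n(W_1)$ is alternating, so by (b) it is $\lambda$ times a generator of $\langle\Sigma_Q\rangle$. By \eqref{eq:sum} the same holds for $W_2$, and hence for its summand $W$. So $\Sigma_Q$ lies in the commutator subgroup of $\Gamma(W)$.
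\end{proof}

\subsection{Proof of Theorem \ref{thm:Stable}}

Let $\theta\colon B_{2n}\to BO(2n)$ be the pullback of $B\to BO$. Its fibre has no homotopy in degrees $\geq n$, and $W^\circ$ is built from its boundary using cells of dimension $\geq n$. So the space of $\theta$-structures on $W^\circ$ relative to the boundary is contractible. The map $W^\circ\to B_{2n}$ is $n$-connected and $\theta$ is spherical. In this situation the main theorems of \cite{GRWI,GRWII} say that $B\Diff_\partial(W^\circ)\to\Omega^\infty_0\mathbf{MT}\theta$ is a homology isomorphism in degrees at most $(g-3)/2$ if $W^\circ$ contains $W_g^\circ$. Hence $H_1(\Gamma(W))\cong\pi_1(\mathbf{MT}\theta)$, compatibly with the inclusion $W_5^\circ\subset W^\circ$ and the map $BO\langle n\rangle\to B$.

Let $\mathbf F$ be the fibre of the stabilisation map from $\mathbf{MT}\theta$ to the $2n$-fold desuspension of the Thom spectrum of $B$. As $B$ is $2$-connected, the Serre spectral sequence and the Thom isomorphism show that $\Sigma^{-2n}SO/SO(2n)\to\mathbf F$ is $2$-connected. So $\pi_0(\mathbf F)$ and $\pi_1(\mathbf F)$ are the same as for $BO\langle n\rangle$. The Euler class is non-zero on $\pi_0(\mathbf F)=\bZ$ \cite[Section 5.1]{GRW}, so this group injects into $\pi_0(\mathbf{MT}\theta)$. Therefore $H_1(\Gamma(W))\to\Omega^B_{2n+1}$ is onto, and its kernel is the image of $\Ker(t\colon H_1(\Gamma(W_5))\to\Om)$. By \cite[Theorem 1.3]{GRW}, $f$ maps the latter group isomorphically to $H_1(\Aut(Q_{W_5}))$.

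It remains to extend $f$ from $\Gamma(W_5)$ to $\Gamma(W)$. For $n=3,7$ its target is zero. For even $n$, use the map to $\pi_0(\OO(L\otimes\bR))=(\bZ/2)^2$. For the other odd $n$, the group $\pi_n(BSO(n))$ is $\bZ/2$ or $(\bZ/2)^2$, so retracts onto the subgroup generated by $TS^n$. Composing the normal bundle function with this retraction gives a $\Gamma(W)$-invariant quadratic form $Q$ on $L$ containing $Q_{W_5}$. Then $\Gamma(W)$ acts on the hyperbolic form $Q\oplus(-Q)$ through the first summand, and $H_1(\Aut(Q_{W_5}))\to H_1(\Aut(Q\oplus(-Q)))$ is an isomorphism by the stability used in \cite[Section 2]{GRW}.\qed

\section{Splitting Kreck's extensions}\label{sec:Kreck}

\begin{theorem}\label{thm:Split}
Let $n\geq4$ be even with $n\neq6$, and let $g\geq1$.
\begin{enumerate}[(i)]
\item Each of the maps $\cI(W)\to\Hom(L,A)$ and $\Gamma(W)\to\Gb(W)$ has a section if and only if $n\in\{14,30,62\}$.
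\item The map $\Gamma^n_{g,1}/\Th\to\OO_{g,g}(\bZ)$ has a section if and only if $g\leq2$.
\item The map $\Gamma^n_{g,1}\to\OO_{g,g}(\bZ)$ has a section if and only if either $g=1$, or $g=2$ and $\Sigma_K\in2\Th$.
\end{enumerate}
\end{theorem}

For $n=6$ all these maps have sections. By Section \ref{sec:Table}, the condition $\Sigma_K\in2\Th$ holds for $n=14,30,62$ and fails when $n+2$ is not a power of $2$. We do not decide it for $n=2^k-2\geq126$. Part (ii) is an integral version of Griess's theorem \cite{Griess} that $\Aut(P)\to\OO(V,q)$ splits only for $g\leq2$. A non-split extension may split after pullback, so we argue directly.

\begin{proof}
By Theorem \ref{thm:Main} the commutator subgroup of $\cI(W)$ is $K$. So neither map in (i) has a section if $K\neq0$, while both do by \eqref{eq:E} if $K=0$. Lemma \ref{lem:K} and Section \ref{sec:Table} now give (i). For $g=1$, the involutions $s$ and $m$ give the sections in (ii) and (iii).

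Let $g\geq2$, and suppose that $\sigma\colon\OO_{g,g}(\bZ)\to C/{\pm1}$ is a homomorphism over $\OO(V,q)$. A section in (ii) would give one by composing with any $\rho_i$. For $u\in L$ with $\lambda(u,u)=\pm2$, let $R_u$ be the reflection in $u$ and let $\hat u\in P$ be a lift of $u$. Then $\hat u^2=-1$, so $\gamma_u=(1+\hat u)/\sqrt2$ is orthogonal, with square $\hat u$. Conjugation by $\gamma_u$ sends $p\in P$ to $p$ if $p$ commutes with $\hat u$, and to $\hat up$ otherwise. So $\gamma_u$ lies in $C$ over $R_u$, and $\sigma(R_u)=\pm\gamma_up_u$ for some $p_u\in P$, with image $v_u\in V$. We have
\begin{equation}\label{eq:square}
(\gamma_up_u)^2=\begin{cases}\pm\hat u&\text{if }\lambda(v_u,u)=0,\\ (-1)^{q(v_u)}&\text{if }\lambda(v_u,u)=1.\end{cases}
\end{equation}
As $R_u^2=1$, the second case holds. If $u'$ is another such vector, orthogonal to $u$, then $\gamma_u$ and $\gamma_{u'}$ commute, and the relation $[R_u,R_{u'}]=1$ gives $\lambda(v_u,u')u'=\lambda(v_{u'},u)u$ in $V$. So $\lambda(v_u,u')=0$ provided $u'\not\equiv u \bmod 2$.

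Take $u=e_1+f_1$ and $u'=e_1-f_1+x$, where $x$ is primitive, isotropic and orthogonal to the first plane. We find that $\lambda(v_u,x)=1$ for all such $x$. For $g\geq3$ the choices $x=e_2$, $e_3$ and $e_2+e_3$ are contradictory, so neither (ii) nor (iii) has a section. For $g=2$ the choices $x=e_2$ and $f_2$ show that $v_u$ is $e_1+e_2+f_2$ or $f_1+e_2+f_2$, so $q(v_u)=1$. A section in (iii) must then send $R_u$ to the class of some $(\Sigma,(R_u,c_1,\dots,c_r))$ with every $c_i^2=-1$, by \eqref{eq:square}. The square of this element is $2\Sigma+\sum_i\Sigma_i=2\Sigma+\Sigma_K$, so $\Sigma_K\in2\Th$.

It remains to construct sections for $g=2$. Identify $\bR^4$ with $\bH$ so that $P$ consists of the maps $x\mapsto ax\bar b$ with $a,b$ in the quaternion group $Q_8$. The unit quaternions $(-1+i+j+k)/2$ and $(i-j)/\sqrt2$ generate a group $N_0\cong\bZ/3\rtimes\bZ/4$ normalising $Q_8$, with $N_0/{\pm1}\cong\mathrm{Out}(Q_8)$. Let $N\subset C$ be generated by $x\mapsto\bar x$ and the maps $x\mapsto ax\bar b$ with $a,b\in N_0$. Then $N/{\pm1}$ has order $72$ and maps isomorphically to $\OO(V,q)\cong S_3\wr\bZ/2$. This gives a section in (ii).

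Let $\psi_0\colon N_0\to\bZ/4$ be the projection. Sending $x\mapsto ax\bar b$ to $\psi_0(a)+\psi_0(b)$ and $x\mapsto\bar x$ to $0$ defines a homomorphism $\psi\colon N\to\bZ/4$ with $\psi(-1)=2$. Suppose that $2\Sigma=\Sigma_K$, so that $4\Sigma=0$. For $h\in\OO_{2,2}(\bZ)$ choose $c\in N$ with the same image in $\OO(V,q)$, and send $h$ to the class of $(\psi(c)\Sigma,(h,c,\dots,c))$. Replacing $c$ by $-c$ changes this by $2\Sigma+\Sigma_K=0$. So it is well defined, and is a section in (iii).
\end{proof}

\begin{thebibliography}{GRW18}

\bibitem[Bri66]{Brieskorn} E.~Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. 2 (1966).

\bibitem[Bro69]{Browder} W.~Browder, \emph{The Kervaire invariant of framed manifolds and its generalization}, Ann. of Math. 90 (1969).

\bibitem[Bru70]{Brumfiel} G.~Brumfiel, \emph{The homotopy groups of $BPL$ and $PL/O$}, II, Topology 8 (1969); III, Michigan Math. J. 17 (1970).

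\bibitem[BHS19]{BHS} R.~Burklund, J.~Hahn and A.~Senger, \emph{On the boundaries of highly connected, almost closed manifolds}, arXiv:1910.14116.

\bibitem[BS20]{BS} R.~Burklund and A.~Senger, \emph{On the high-dimensional geography problem}, arXiv:2007.05127.

\bibitem[C+20]{Nine} B.~Calm\`es, E.~Dotto, Y.~Harpaz, F.~Hebestreit, M.~Land, K.~Moi, D.~Nardin, T.~Nikolaus and W.~Steimle, \emph{Hermitian K-theory for stable $\infty$-categories III: Grothendieck--Witt groups of rings}, arXiv:2009.07225.

\bibitem[Cha87]{Charney} R.~Charney, \emph{A generalization of a theorem of Vogtmann}, J. Pure Appl. Algebra 44 (1987).

\bibitem[FLM88]{FLM} I.~Frenkel, J.~Lepowsky and A.~Meurman, \emph{Vertex operator algebras and the Monster}, Academic Press, 1988.

\bibitem[GRW16]{GRW} S.~Galatius and O.~Randal-Williams, \emph{Abelian quotients of mapping class groups of highly connected manifolds}, Math. Ann. 365 (2016), arXiv:1407.4680.

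\bibitem[GRW17]{GRWII} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. II}, Ann. of Math. 186 (2017).

\bibitem[GRW18]{GRWI} S.~Galatius and O.~Randal-Williams, \emph{Homological stability for moduli spaces of high dimensional manifolds. I}, J. Amer. Math. Soc. 31 (2018).

\bibitem[Gri73]{Griess} R.~L.~Griess, \emph{Automorphisms of extra special groups and nonvanishing degree 2 cohomology}, Pacific J. Math. 48 (1973).

\bibitem[Hae61]{Haefliger} A.~Haefliger, \emph{Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es}, Comment. Math. Helv. 36 (1961).

\bibitem[HHR16]{HHR} M.~Hill, M.~Hopkins and D.~Ravenel, \emph{On the nonexistence of elements of Kervaire invariant one}, Ann. of Math. 184 (2016).

\bibitem[KRW21]{KRW} A.~Keating and O.~Randal-Williams, \emph{On the order of Dehn twists}, arXiv:2104.13154.

\bibitem[KS02]{KS} M.~Khovanov and P.~Seidel, \emph{Quivers, Floer cohomology, and braid group actions}, J. Amer. Math. Soc. 15 (2002).

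\bibitem[KL22]{KL} H.~Konno and J.~Lin, \emph{Homological instability for moduli spaces of smooth 4-manifolds}, arXiv:2211.03043.

\bibitem[Kra20]{Krannich} M.~Krannich, \emph{Mapping class groups of highly connected $(4k+2)$-manifolds}, Selecta Math. 26 (2020), arXiv:1902.10097.

\bibitem[Kre79]{Kreck} M.~Kreck, \emph{Isotopy classes of diffeomorphisms of $(k-1)$-connected almost-parallelizable $2k$-manifolds}, Algebraic topology, Aarhus 1978, Lecture Notes in Math. 763, Springer, 1979.

\bibitem[Law73]{Lawson} T.~Lawson, \emph{Remarks on the pairings of Bredon, Milnor, and Milnor--Munkres--Novikov}, Indiana Univ. Math. J. 22 (1973).

\bibitem[LWX24]{LWX} W.~Lin, G.~Wang and Z.~Xu, \emph{On the last Kervaire invariant problem}, arXiv:2412.10879.

\bibitem[Mil59]{Milnor} J.~Milnor, \emph{Differentiable structures on spheres}, Amer. J. Math. 81 (1959).

\bibitem[NRS01]{NRS} G.~Nebe, E.~Rains and N.~Sloane, \emph{The invariants of the Clifford groups}, Des. Codes Cryptogr. 24 (2001).

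\bibitem[Sat69]{Sato} H.~Sato, \emph{Diffeomorphism group of $S^p\times S^q$ and exotic spheres}, Quart. J. Math. 20 (1969).

\bibitem[Sma59]{Smale} S.~Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. 69 (1959).

\bibitem[Wal62]{Wall} C.~T.~C.~Wall, \emph{Classification of $(n-1)$-connected $2n$-manifolds}, Ann. of Math. 75 (1962).

\end{thebibliography}

\end{document}
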